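\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\mxg}{M\rtimes_\alpha G}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\vp}{\varepsilon}
\newcommand{\wspan}{\overline{\mathrm{span}}^{\,w^*}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}

\begin{document}

\begin{center}
{\LARGE A DIRECT APPROACH TO INTERMEDIATE\\[4pt]
SUBALGEBRAS AND MERCER'S THEOREM\\[8pt]
FOR CROSSED PRODUCTS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\begin{abstract}
For a properly outer action of a discrete group $G$ on an arbitrary von Neumann algebra $M$, Cameron and Smith described the von Neumann algebras between $M$ and $\mxg$. They also proved that a $w^*$-continuous surjective isometric $M$-bimodule map on a $w^*$-closed bimodule $M\subseteq X\subseteq\mxg$ extends to a $*$-automorphism of $W^*(X)$. We give short proofs of both theorems in full generality. The proofs make no use of modular theory, the noncommutative Rokhlin theorem, norming algebras or C$^*$-envelopes.
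\end{abstract}

\section{Introduction}\label{intro}

This paper gives simpler proofs of the two principal theorems of Cameron and Smith \cite{CS2} on crossed products. We first recall where these theorems come from and what has been needed to prove them.

Suppose that a discrete group $G$ has a properly outer action $\alpha$ on a von Neumann algebra $M$. If $M$ is a factor, then the von Neumann algebras between $M$ and $\mxg$ are the crossed products by subgroups. This was proved by Choda \cite{Cho} for algebras that are ranges of normal conditional expectations, by Izumi, Longo and Popa \cite{ILP} for separable preduals, and in \cite{CS1} for all factors. For general $M$, \cite[Theorem 3.3]{CS2} replaces subgroups by families of central projections indexed by $G$, and provides a normal conditional expectation onto each intermediate algebra. Its proof rests on the projection of Christensen and Sinclair onto module maps \cite{ChS}, on the modular groups of dual weights, and on Takesaki's theorem \cite{Tak}. Donsig, Fuller and Pitts \cite{DFP} later treated intermediate algebras of Cartan triples, which include the crossed products for which the action on the center is also properly outer.

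The second theorem originates in a statement of Mercer \cite{Mer2} on extending isometric isomorphisms between algebras that contain Cartan masas. Following an outline of Pitts \cite{Pit}, Cameron, Pitts and Zarikian \cite{CPZ} proved it for $w^*$-continuous maps. The crossed product version appears in \cite{CS1} for factors and in \cite[Theorem 6.6]{CS2} in general, and we know of no other proof in that generality. The argument there has three stages. First $M$ is shown to norm $\mxg$ in the sense of \cite{PSS}, so that the given isometry is a complete isometry (see \cite{PSZ} for later work on norming). Next a theorem of Connes \cite{Con} is used to identify a C$^*$-envelope, which gives an automorphism of a C$^*$-algebra. Finally this automorphism is extended to the weak closure by means of the Bures topology and the description of the intermediate algebras.

Our proofs depend on three observations. The first is that a $w^*$-continuous bimodule map into $M$ vanishes as soon as it vanishes on the part of its domain that lies in $M$. The second is that each element of $\mxg$ belongs to the von Neumann algebra generated by the terms of its Fourier series. The partial sums need not converge strongly, but in the self-adjoint case their resolvents do, and this takes the place of modular theory. The third is that an isometric bimodule map respects the multiplicative relations among the basic normalizers in its domain. One application of the scalar Hahn--Banach theorem verifies each relation. We can then write down the graph of the extension as a von Neumann algebra, with no matrix norms and no intermediate C$^*$-algebra.

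Section \ref{bimod} contains the first observation and shows that a $w^*$-closed bimodule contains the Fourier terms of its elements. Section \ref{inter} contains the second, followed by the description of the intermediate algebras (Theorem \ref{struct}). It includes the direct construction of the conditional expectation that was asked for in \cite[Remark 3.5(ii)]{CS2}. The third observation occupies Section \ref{normalizers}, and the extension theorem is Theorem \ref{mercer}. We assume only basic facts about crossed products and textbook von Neumann algebra theory, and we make no countability assumptions.

Several of the devices used here are borrowed. The argument with minimal convex sets in Lemma \ref{fixed} is modeled on \cite{ChS} and on proofs of the derivation theorem such as \cite{JR}. That lemma also follows from Marrakchi's deeper theorem on the weak relative Dixmier property \cite{Mar}, which we do not use. The passage from a projection to its central support in Lemma \ref{vanish}, and the plan of extending a map from the normalizers in its domain, are taken from \cite{CS2}; for the latter see also \cite{Mer2,CPZ}. Lemma \ref{resolvent} applies the usual criterion for strong resolvent convergence \cite[Theorem VIII.25]{RS}, and obtaining an expectation by compression goes back at least to \cite{Tak}. The idea of placing several vectors in one cyclic subspace, used in Lemma \ref{loop}, is the one behind \cite[Theorem 2.1]{Sm} and \cite{PSS}.

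\section{Bimodules and Fourier terms}\label{bimod}

Throughout the paper, $M\subseteq B(\Hil)$ is a von Neumann algebra with center $\Z(M)$, and $\alpha$ is a properly outer action of a discrete group $G$ on $M$. Thus, for $g\ne e$, there is no nonzero $\alpha_g$-invariant central summand of $M$ on which $\alpha_g$ is inner. The crossed product $\mxg$ is generated on $\ell^2(G,\Hil)$ by the operators
\[
(m\xi)(s)=\alpha_s^{-1}(m)\xi(s),\qquad (u_g\xi)(s)=\xi(g^{-1}s),\qquad m\in M,\ g\in G,
\]
which satisfy $u_gm=\alpha_g(m)u_g$. We call the elements of $Mu_g$ \emph{monomials of degree $g$}.

Let $\Hil_s$ be the space of vectors supported at $s$. Compression to $\Hil_e$ defines the faithful normal conditional expectation $E:\mxg\to M$. The Fourier coefficients of $x\in\mxg$ are $x_g=E(xu_g^*)$, its \emph{Fourier terms} are $x_gu_g$, and we put $x_F=\sum_{g\in F}x_gu_g$ for finite $F\subseteq G$. We have
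\begin{equation}\label{terms}
(axb)_gu_g=a(x_gu_g)b\quad(a,b\in M),\qquad (x^*)_gu_g=(x_{g^{-1}}u_{g^{-1}})^*.
\end{equation}
If $\xi\in\Hil_s$, then $x_gu_g\xi$ is the component of $x\xi$ in $\Hil_{gs}$. These statements are clear for monomials and extend by $w^*$-continuity. Hence
\begin{equation}\label{pointwise}
\lim_F\|x_F\xi-x\xi\|=0\quad\text{for each finitely supported }\xi\in\ell^2(G,\Hil).
\end{equation}
In particular $x$ is determined by its Fourier terms. By Kallman's characterization of proper outerness \cite{Kal}, a monomial of degree $g\ne e$ that commutes with $M$ is zero. Equivalently,
\begin{equation}\label{relcomm}
M'\cap(\mxg)=\Z(M).
\end{equation}

If $(a_i)$ is a family in $M$ with $\sum_ia_i^*a_i\le1$, then $y\mapsto\sum_ia_i^*ya_i$ is a contraction on $\mxg$, the sum being $w^*$-convergent. By \eqref{terms} and the normality of $E$, it commutes with each map $y\mapsto y_gu_g$. We call a subset of $\mxg$ \emph{stable} if it is convex and is invariant under all these contractions for which $\sum_ia_i^*a_i=1$. We also recall from comparison theory that, if $p\in M$ is a projection with central support $z$, then there are partial isometries $v_i\in M$ such that
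\begin{equation}\label{spread}
v_i=pv_i,\qquad \sum_iv_i^*v_i=z.
\end{equation}

\begin{lem}\label{fixed}
Every nonempty $w^*$-compact stable set $K\subseteq\mxg$ meets $\Z(M)$.
\end{lem}

\begin{proof}
By Zorn's lemma we may take $K$ to be minimal among such sets. It suffices to show that $K$ is a single point, since this point will commute with the unitaries of $M$ and \eqref{relcomm} will apply.

Fix $g\in G$. For a projection $z\in\Z(M)$ and $c\ge0$, the set $\{y\in K:\|y_gu_gz\|\le c\}$ is $w^*$-compact and stable, so it is either empty or all of $K$. Thus $\|y_gu_gz\|$ is constant on $K$.

Suppose that $y',y''\in K$ have different Fourier terms $t',t''$ of degree $g$. Put $t=(t'+t'')/2$ and $d=(t'-t'')/2$. Since $0\ne d^*d\in M$, there are $\vp>0$ and a nonzero projection $p\in M$ with $pd^*dp\ge\vp p$. Let $z$ be the central support of $p$, and let $c$ be the constant value of $\|y_gu_gz\|$ on $K$. The identity
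\[
t^*t+d^*d=\tfrac12\big((t')^*t'+(t'')^*t''\big)
\]
gives $\|tp\|^2\le c^2-\vp$. With $y=(y'+y'')/2$ and $v_i$ as in \eqref{spread}, the element
\[
\tilde y=\sum_iv_i^*yv_i+(1-z)y(1-z)
\]
lies in $K$. However, $\|\tilde y_gu_gz\|=\|\sum_iv_i^*(tp)v_i\|\le\|tp\|<c$, which is impossible. So all elements of $K$ have the same Fourier terms.
\end{proof}

The next lemma is used twice, once in this section and once at the end of the proof of Theorem \ref{mercer}.

\begin{lem}\label{vanish}
Let $X\subseteq\mxg$ be a $w^*$-closed $M$-bimodule, let $g\in G$, and let $\Psi:X\to M$ be a $w^*$-continuous linear map such that
\[
\Psi(axb)=a\Psi(x)\alpha_g(b),\qquad a,b\in M,\ x\in X.
\]
If $\Psi$ vanishes on $X\cap Mu_g$, then $\Psi=0$.
\end{lem}

\begin{proof}
Replacing $X$ by $Xu_g^*$ and $\Psi$ by $x\mapsto\Psi(xu_g)$, we may assume that $g=e$. Suppose that $\Psi\ne0$. Its range is a nonzero algebraic ideal of $M$, so by spectral theory it contains a nonzero projection $p=\Psi(x)$. Take $z$ and $v_i$ as in \eqref{spread}. The set
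\[
K=\{y\in X:\|y\|\le\|x\|,\ \Psi(y)=z\}
\]
contains $\sum_iv_i^*xv_i$, is $w^*$-compact, and is stable because $z$ is central. By Lemma \ref{fixed} it meets $X\cap M$, where $\Psi$ vanishes. This contradicts $z\ne0$.
\end{proof}

For a family $S=(z_g)_{g\in G}$ of projections in $\Z(M)$, define the $w^*$-closed $M$-bimodule
\[
X_S=\{x\in\mxg:x_g\in Mz_g\text{ for all }g\in G\}.
\]
We now recover \cite[Lemma 2.2]{CS2}.

\begin{thm}\label{fourier}
Let $X\subseteq\mxg$ be a $w^*$-closed $M$-bimodule. There is a family $S=(z_g)_{g\in G}$ of projections in $\Z(M)$ such that $X\cap Mu_g=Mz_gu_g$ for all $g$, and $X\subseteq X_S$. In particular, $X$ contains the Fourier terms of each of its elements.
\end{thm}

\begin{proof}
The set $\{m\in M:mu_g\in X\}$ is a $w^*$-closed ideal, so it equals $Mz_g$ for a central projection $z_g$. Apply Lemma \ref{vanish} to $\Psi(x)=(1-z_g)x_g$.
\end{proof}

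\begin{rem}\label{bures}
The Bures topology, or $B$-topology, on $\mxg$ is given by the seminorms $\omega(E(x^*x))^{1/2}$, where $\omega$ is a normal state of $M$. Mercer \cite{Mer1} showed that $x_F\to x$ in this topology for every $x$. By the Cauchy--Schwarz inequality,
\[
|\omega(\alpha_g^{-1}(x_g))|=|\omega(E(u_g^*x))|\le\omega(E(x^*x))^{1/2},
\]
so each $X_S$ is $B$-closed. Conversely, a $B$-closed $M$-bimodule is $\sigma$-strongly closed and hence $w^*$-closed, so it equals some $X_S$ by Theorem \ref{fourier} and the convergence of Fourier series. This is the classification in \cite[Theorem 2.4(i)]{CS2}.
\end{rem}

\section{Intermediate algebras and their expectations}\label{inter}

Theorem \ref{fourier} passes from an element to its Fourier terms. To describe the intermediate algebras we must go in the other direction, and the following lemma does this. It holds for any action.

\begin{lem}\label{resolvent}
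Let $N$ be a unital von Neumann subalgebra of $\mxg$. If all Fourier terms of $x\in\mxg$ lie in $N$, then $x\in N$.
\end{lem}

\begin{proof}
By \eqref{terms}, $x^*$ satisfies the same hypothesis, so we may assume that $x=x^*$. Let $F$ run through the finite subsets of $G$ with $F=F^{-1}$. Then $x_F$ is a self-adjoint element of $N$, so $(x_F+i)^{-1}$ is a contraction in $N$. For finitely supported $\xi$, \eqref{pointwise} gives
\[
\big((x_F+i)^{-1}-(x+i)^{-1}\big)(x+i)\xi=(x_F+i)^{-1}(x-x_F)\xi\longrightarrow0.
\]
The vectors $(x+i)\xi$ are dense, so $(x_F+i)^{-1}\to(x+i)^{-1}$ strongly. Thus $(x+i)^{-1}\in N$, and therefore $x\in N$.
\end{proof}

\begin{thm}[{\cite[Theorem 3.3]{CS2}}]\label{struct}
Let $\alpha$ be a properly outer action of a discrete group $G$ on a von Neumann algebra $M$. A linear space $N$ with $M\subseteq N\subseteq\mxg$ is a von Neumann algebra if and only if
\begin{equation}\label{form}
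N=\wspan\{Mz_gu_g:g\in G\}
\end{equation}
for a family $S=(z_g)_{g\in G}$ of projections in $\Z(M)$ satisfying
\begin{equation}\label{relations}
z_e=1,\qquad z_g=\alpha_g(z_{g^{-1}}),\qquad z_gz_{gh}=z_g\alpha_g(z_h),\qquad g,h\in G.
\end{equation}
In that case $N$ is $B$-closed, and the $B$-convergent series
\begin{equation}\label{expectation}
E_N(x)=\sum_{g\in G}x_gz_gu_g
\end{equation}
defines a faithful normal conditional expectation of $\mxg$ onto $N$.
\end{thm}

\begin{proof}
If \eqref{relations} holds, then the span in \eqref{form} is a unital $*$-algebra, so its closure is a von Neumann algebra.

Conversely, let $N$ be a von Neumann algebra and let $S$ be the family given by Theorem \ref{fourier}. The first two relations in \eqref{relations} hold because $1\in N=N^*$. Since $N$ contains
\[
(z_gu_g)(z_hu_h)=z_g\alpha_g(z_h)u_{gh}\quad\text{and}\quad
(z_gu_g)^*(z_{gh}u_{gh})=\alpha_g^{-1}(z_gz_{gh})u_h,
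\]
we have $z_g\alpha_g(z_h)\le z_{gh}$ and $z_gz_{gh}\le\alpha_g(z_h)$, which give the third. The right side of \eqref{form} is thus a von Neumann subalgebra of $N$. It contains the Fourier terms of all elements of $N$, so it equals $N$ by Lemma \ref{resolvent}.

Now assume \eqref{form} and \eqref{relations}. Then $N\subseteq X_S$, and $X_S\subseteq N$ by Lemma \ref{resolvent}. So $N=X_S$ is $B$-closed.

Let $q\in N'$ be the projection onto the closed span of $N\Hil_e$. We claim that $qyq=0$ for $y\in M(1-z_g)u_g$. By \eqref{form} it is enough to check that $E(a^*yb)=0$ for $a\in Mz_su_s$ and $b\in Mz_tu_t$. Since
\[
a^*yb\in u_s^*\,Mz_s(1-z_g)\alpha_g(z_t)\,u_{gt},
\]
this is clear if $s\ne gt$. If $s=gt$, then $z_s\alpha_g(z_t)u_g=(z_su_s)(z_tu_t)^*$ lies in $N=X_S$. Hence $z_s\alpha_g(z_t)\le z_g$ and $a^*yb=0$. This proves the claim, and so
\begin{equation}\label{compress}
q(mu_g)q=(mz_gu_g)q,\qquad m\in M,\ g\in G.
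\end{equation}

The normal $*$-homomorphism $a\mapsto aq$ is injective on $N$, because $aq=0$ implies $E(a^*a)=0$. Its range $Nq$ is $w^*$-closed, so it contains $q(\mxg)q$ by \eqref{compress}. The equation $E_N(x)q=qxq$ therefore defines a normal unital completely positive $N$-bimodule map $E_N:\mxg\to N$. By \eqref{compress} and normality, $E_N(x)_g=x_gz_g$ for all $x$ and $g$. Thus \eqref{expectation} is the Fourier series of $E_N(x)$, and it is $B$-convergent by Remark \ref{bures}. Taking $g=e$ gives $E\circ E_N=E$, so $E_N$ is faithful.
\end{proof}

\section{Products of normalizers}\label{normalizers}

In this section we show that an isometric bimodule map preserves the relations among the normalizing partial isometries $z_gu_g$ in its domain. The main point is Lemma \ref{loop}. We prepare for it by finding a projection for which finitely many given translates can be moved into orthogonal position inside $M$.

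\begin{lem}\label{room}
Let $F\subseteq G$ be finite and nonempty, and let $q\in\Z(M)$ be a nonzero projection. There are a nonzero projection $p\le q$ in $M$ and partial isometries $r_s\in M$, $s\in F$, such that
\[
r_sr_s^*=\alpha_s^{-1}(p),\qquad r_sr_t^*=0\quad(s\ne t).
\]
\end{lem}

\begin{proof}
We need the projections $\alpha_s^{-1}(p)$ to be equivalent to pairwise orthogonal ones. Let $M(1-z)$ be the type I summand of $M$, and note that the central projection $z$ is $G$-invariant.

Suppose that $qz\ne0$. In an algebra with no type I summand, the identity is a sum of any prescribed finite number of equivalent orthogonal projections \cite[Lemma 6.5.6]{KR}. Write $z=\sum_{s\in F}f_s$ in this way. Each $\alpha_s(f_s)$ has central support $z$, so every nonzero projection under $z$ has a nonzero subprojection that is subequivalent to $\alpha_s(f_s)$. Starting from $qz$ and shrinking once for each $s$, we obtain $p\ne 0$ with $\alpha_s^{-1}(p)\precsim f_s$ for all $s\in F$.

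If $qz=0$, then $Mq$ is of type I. We claim that, for $g\ne e$, each nonzero central projection $q'\le q$ dominates a nonzero central projection $p$ with $p\alpha_g(p)=0$. Indeed, for a central projection $f\le q'$, both $p=f(1-\alpha_g(f))$ and $p=f(1-\alpha_g^{-1}(f))$ satisfy $p\alpha_g(p)=0$. If all of these were zero, then $\alpha_g$ would fix every such $f$. An automorphism of a type I algebra that fixes the center pointwise is inner \cite[Corollary 9.3.5]{KR}, so $\alpha_g$ would be inner on $Mq'$, contrary to proper outerness. Applying the claim successively to $g=st^{-1}$, for distinct $s,t\in F$, gives $p\ne 0$ for which the projections $\alpha_s^{-1}(p)$ are themselves pairwise orthogonal.
\end{proof}

Let $X$ be a $w^*$-closed $M$-bimodule with $M\subseteq X\subseteq\mxg$. As in \cite{CS2}, a linear map $\theta:X\to X$ is called an \emph{$M$-bimodule map} if it restricts to a $*$-automorphism of $M$ and
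\[
\theta(axb)=\theta(a)\theta(x)\theta(b),\qquad a,b\in M,\ x\in X.
\]
For the rest of the section we fix such a map and assume that it is isometric and surjective. With $z_g$ as in Theorem \ref{fourier}, put $v_g=z_gu_g\in X$.

\begin{defn}
A \emph{letter} is either a pair $(v_g,\theta(v_g))$, to which we assign degree $g$, or a pair $(v_g^*,\theta(v_g)^*)$, to which we assign degree $g^{-1}$. A \emph{word} is a finite product of letters in $(\mxg)\oplus(\mxg)$. We regard it as given with its factorization, and its degree is the product of the degrees of its letters.
\end{defn}

For each word $(v,w)$ of degree $g$ there is a projection $z\in\Z(M)$ such that
\begin{equation}\label{word}
v=zu_g,\qquad w=\theta(z)w,\qquad w\theta(m)=\theta(\alpha_g(m))w\quad(m\in M).
\end{equation}
For $(v_g,\theta(v_g))$ this follows from the bimodule property. It passes to adjoints with $\alpha_g^{-1}(z)$ in place of $z$. It passes to products with $z\alpha_g(z')$ in place of $z$, where $z'$ is the projection belonging to the second factor.

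\begin{lem}\label{loop}
If $(v,w)$ is a word of degree $e$, then $w=\theta(v)$.
\end{lem}

\begin{proof}
Write $(v,w)=(a_1,b_1)\cdots(a_n,b_n)$, where $(a_j,b_j)$ is a letter of degree $g_j$ and $a_j=q_ju_{g_j}$ with $q_j$ a central projection. Put $s_0=e$ and $s_j=g_1\cdots g_j$. Then $s_n=e$, and $v$ is the central projection $\prod_j\alpha_{s_{j-1}}(q_j)$. By \eqref{word} and \eqref{relcomm}, $w=\theta(c)$ for a contraction $c\in\Z(M)v$.

Suppose that $c\ne v$, and let $q\le v$ be the support projection of the central element $v-c$. Take $p$ and $r_s$ from Lemma \ref{room} for this $q$ and the set $F=\{s_0,\ldots,s_n\}$. Choose a unit vector $\zeta\in\ell^2(G,\Hil)$ with $p\zeta=\zeta$, and define
\[
\eta_s=u_s^*\zeta\quad(s\in F),\qquad \eta=\sum_{s\in F}r_s^*\eta_s.
\]
Since $\alpha_s^{-1}(p)\eta_s=\eta_s$ and $p\le\alpha_{s_{j-1}}(q_j)$, we have
\begin{equation}\label{path}
r_s\eta=\eta_s,\qquad a_j\eta_{s_j}=q_j\eta_{s_{j-1}}=\eta_{s_{j-1}}.
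\end{equation}

The functional $y\mapsto\langle\theta^{-1}(y)\eta,\eta\rangle$ on $X$ has norm $\|\eta\|^2$, which is also its value at $1$. Any norm-preserving extension to $\mxg$ is therefore positive. Let $(\pi,\xi)$ be the GNS representation and cyclic vector of such an extension, and put $\xi_s=\pi(\theta(r_s))\xi$. For $x\in X$ and $s,t\in F$,
\begin{equation}\label{transfer}
\langle\pi(\theta(x))\xi_s,\xi_t\rangle
=\langle\pi(\theta(r_t^*xr_s))\xi,\xi\rangle
=\langle r_t^*xr_s\eta,\eta\rangle
=\langle x\eta_s,\eta_t\rangle .
\end{equation}
Taking $x=1$ shows that each $\xi_s$ is a unit vector. Using \eqref{transfer} for letters of the first kind, and its complex conjugate for letters of the second kind, we obtain from \eqref{path} that
\[
\langle\pi(b_j)\xi_{s_j},\xi_{s_{j-1}}\rangle=\langle a_j\eta_{s_j},\eta_{s_{j-1}}\rangle=1,\qquad 1\le j\le n.
\]
As $\|b_j\|\le1$, this forces $\pi(b_j)\xi_{s_j}=\xi_{s_{j-1}}$, and hence $\pi(w)\xi_e=\xi_e$. Now \eqref{transfer}, with $x=c$ and $s=t=e$, gives $\langle c\zeta,\zeta\rangle=1$. Thus $c\zeta=\zeta=v\zeta$. This is impossible, since $\zeta$ lies in the range of $q$, on which $v-c$ is injective.
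\end{proof}

\begin{lem}\label{moments}
Every word $(v,w)$ satisfies $E(w)=\theta(E(v))$.
\end{lem}

\begin{proof}
Let $g$ be the degree of the word. If $g=e$, use Lemma \ref{loop}. If $g\ne e$, then $E(v)=0$. By \eqref{word}, the element $a=\theta^{-1}(E(w))\in M$ satisfies $am=\alpha_g(m)a$ for all $m\in M$. So $u_g^*a$ is a monomial of degree $g^{-1}$ that commutes with $M$, and $a=0$.
\end{proof}

\section{The extension theorem}\label{extension}

We now combine Lemma \ref{moments} with Lemmas \ref{vanish} and \ref{resolvent} to obtain Mercer's theorem for crossed products. The von Neumann algebra generated by $X$ is denoted by $W^*(X)$.

\begin{thm}[{\cite[Theorem 6.6]{CS2}}]\label{mercer}
Let $\alpha$ be a properly outer action of a discrete group $G$ on a von Neumann algebra $M$, and let $X$ be a $w^*$-closed $M$-bimodule with $M\subseteq X\subseteq\mxg$. Then every $w^*$-continuous surjective isometric $M$-bimodule map $\theta:X\to X$ extends to a $*$-automorphism of $W^*(X)$.
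\end{thm}

\begin{proof}
By Theorem \ref{fourier} and Lemma \ref{resolvent}, $W^*(X)$ is generated by the monomials in $X$. These are the elements $mv_g$ with $m\in M$ and $g\in G$.

Let $Q\subseteq W^*(X)\oplus W^*(X)$ be the $w^*$-closed span of the pairs $(mv,\theta(m)w)$, where $m\in M$ and $(v,w)$ is a word. By \eqref{word}, this set of pairs is closed under products and adjoints. It contains $(1,1)$, so $Q$ is a von Neumann algebra. Lemma \ref{moments} and normality give
\[
E(b)=\theta(E(a)),\qquad (a,b)\in Q.
\]
Applying this to $(a^*a,b^*b)$ and using the faithfulness of $E$, we see that $a=0$ if and only if $b=0$. Both coordinate maps on $Q$ are thus injective normal $*$-homomorphisms, and the first has range $W^*(X)$. Consequently $Q$ is the graph of a $*$-isomorphism $\phi$ of $W^*(X)$ onto a von Neumann algebra $N\subseteq W^*(X)$. By construction, $\phi$ agrees with $\theta$ on the monomials in $X$.

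To prove that $N=W^*(X)$, it suffices to show that $N$ contains each monomial $y\in X\cap Mu_g$. Put $x=\theta^{-1}(y)$, and let $\beta$ be the automorphism $\theta^{-1}\circ\alpha_g\circ\theta$ of $M$. Then $xm=\beta(m)x$ for $m\in M$, and by \eqref{terms} each Fourier term $t_h=x_hu_h$ satisfies the same relation. For $h\ne k$, the elements $t_h^*t_k$ and $t_ht_k^*$ are therefore monomials of nontrivial degree that commute with $M$, so they vanish. It follows that
\[
\|x_F\|=\max_{h\in F}\|t_h\|\le\|x\|,
\]
and then \eqref{pointwise} shows that $x_F\to x$ in the $w^*$-topology. Each $t_h$ lies in $X$ by Theorem \ref{fourier}, so
\[
y=\theta(x)=w^*\text{-}\lim_F\theta(x_F)=w^*\text{-}\lim_F\phi(x_F)\in N.
\]
Thus $\phi$ is a $*$-automorphism of $W^*(X)$.

It remains to compare $\phi$ and $\theta$ on all of $X$. The map $D(x)=\phi^{-1}(\theta(x))-x$ is $w^*$-continuous on $X$, satisfies $D(axb)=aD(x)b$ for $a,b\in M$, and vanishes on the monomials in $X$. For each $g\in G$, Lemma \ref{vanish} applies to $\Psi(x)=D(x)_g$. Hence all Fourier coefficients of $D(x)$ are zero, and $\phi(x)=\theta(x)$ for every $x\in X$.
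\end{proof}

\begin{rem}
(i)\quad The extension is unique, since $*$-automorphisms are normal and $X$ generates $W^*(X)$. Its existence shows that $\theta$ is a complete isometry, which in \cite{CS2} has to be proved first.

\noindent(ii)\quad The two coordinates of a word need not lie in the same crossed product. With only changes of notation, the proof shows that a $w^*$-continuous surjective isometric $M$-bimodule map $X_1\to X_2$, between $w^*$-closed bimodules containing $M$ in two properly outer crossed products of $M$, extends to a $*$-isomorphism of $W^*(X_1)$ onto $W^*(X_2)$.
\end{rem}

\end{document}
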